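\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\val}{\mathrm{val}}
\newcommand{\RePair}{\textsf{RePair}}

\title{A simpler lower bound proof for RePair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hucke, Je\.{z} and Lohrey showed that the approximation ratio of the grammar-based compressor \RePair{} is $\Omega(\log n/\log\log n)$, already on binary words. We give a simpler, self-contained proof. Their construction from De Bruijn sequences is replaced by the word $a^xba^{2x}ba^{3x}b\cdots$, where $x$ is written $11\cdots1$ in a suitable base.
\end{abstract}

\section{Introduction}

A grammar-based compressor describes its input by a context-free grammar that generates this word and no other. Its \emph{approximation ratio} is the largest factor by which its output exceeds a smallest such grammar, taken over the inputs of length $n$. The compressor \RePair{} of Larsson and Moffat~\cite{LM} repeatedly abbreviates a most frequent pair of adjacent symbols by a new nonterminal. Charikar et al.~\cite{Ch} placed its approximation ratio between $\Omega(\sqrt{\log n})$ and $\mc O((n/\log n)^{2/3})$. Hucke, Je\.{z} and Lohrey~\cite{HJL} raised the lower bound to $\Omega(\log n/\log\log n)$ and reduced the alphabet to two letters; the journal version is~\cite{Ba}. The purpose of this note is a simpler proof of their theorem.

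We keep the plan of~\cite{Ch,HJL}. The input consists of long blocks of $a$'s, and \RePair{} begins by rewriting the length of every block in binary. The difficulty is to find lengths that are cheap to generate, but whose binary expansions are expensive. In~\cite{HJL} one takes a De Bruijn sequence, encodes it by a homomorphism to control the density of ones, and reads prefixes of the result as numbers. One then shows that the shifted expansions contain many different factors of length $\Theta(\log\log n)$, and converts this count into a bound on grammar size by a lemma from~\cite{Ch}.

Our lengths are just the multiples $x,2x,3x,\ldots$ of the number $x=11\cdots1$ in base $m\approx\log n$. Each costs one addition. On the other hand $jx=jj\cdots j$ in base $m$, so every nonzero digit appears at every position, and \RePair{} has to pay separately for each odd digit at each position except the leading one. This gives the ratio directly: it is, up to a constant, the number of positions. The argument applies to every sufficiently large length $n$.

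\paragraph{Related work.}
Block lengths with periodic binary expansions already occur in the $\Omega(\sqrt{\log n})$ bound of~\cite{Ch}, where the ones are equally spaced and the spacing varies. Our Lemma~\ref{lem:segments} is an instance of the standard argument that charges a factor to a boundary inside a rule. The same argument underlies \cite[Lemma~3]{Ch} and the passage from grammars to string attractors~\cite{KP}. Hucke~\cite{Hu} recently extended the De Bruijn approach to an $\Omega(\log n/\log\log n)$ bound for the compressor \textsf{Greedy} over growing alphabets. The step of treating early nonterminals as letters, which we also use, is implicit in~\cite{HJL} and explicit in~\cite{Hu}.

\section{Preliminaries}

Logarithms are to base two. A word $u$ is a \emph{factor} of $w$ if $w=puq$ for some words $p,q$.

A \emph{straight-line program} (SLP) $\bb A$ over an alphabet $\Sigma$ is an acyclic context-free grammar with start symbol $S$ in which each nonterminal $A$ has exactly one rule $A\to\alpha$, with $\alpha$ nonempty. Every word $\alpha$ of terminals and nonterminals then derives a unique word $\val(\alpha)\in\Sigma^*$, and $\bb A$ \emph{produces} $\val(S)$. The \emph{size} $|\bb A|$ is the total length of the right-hand sides, and $g(w)$ is the least size of an SLP producing $w$. For a compressor $\mc C$ that maps each nonempty word $w$ to an SLP $\mc C(w)$ producing it, let
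\[
\alpha_{\mc C}(k,n)=\max\{\,|\mc C(w)|/g(w) \mid w\in\Sigma^n\,\},\qquad\text{where }|\Sigma|=k.
\]

Suppose that some letters of $\Sigma$ are designated as \emph{markers}. A \emph{segment} is a word of length at least two in which the first and the last letter are markers and no other letter is.

\begin{lemma}\label{lem:segments}
For any choice of markers, at most $g(w)$ different segments are factors of $w$.
\end{lemma}

\begin{proof}
Fix an SLP for $w$ and an occurrence of a segment $u$ in $w$. Let $A\to\alpha$ be the rule at the lowest node of the derivation tree that covers this occurrence. The occurrence crosses the boundary of some splitting $\alpha=\alpha_1\alpha_2$ into nonempty words. Being a segment, $u$ then extends exactly from the last marker of $\val(\alpha_1)$ to the first marker of $\val(\alpha_2)$. So the rule and the splitting determine $u$, and a rule $A\to\alpha$ has only $|\alpha|-1$ splittings.
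\end{proof}

\section{RePair}

We use the definition from~\cite{Ch,HJL}. The \emph{frequency} of a word in an SLP is the largest number of pairwise non-overlapping occurrences it has in the right-hand sides. A \emph{maximal string} is a word whose length and frequency are both at least two, and which is more frequent than every longer word. On input $w$, \RePair{} begins with the single rule $S\to w$. In each round it picks a maximal string $\gamma$ of highest frequency, replaces its occurrences from left to right by a new nonterminal $X$, and adds the rule $X\to\gamma$. It halts when there is no maximal string.

The following notation describes what happens to a block of $a$'s. Let $X_0=a$, and let $X_1,X_2,\ldots$ be nonterminals. For an integer $e\ge0$, write $e_i\in\{0,1\}$ for its bit of weight $2^i$, and for $r\ge0$ put
\[
\langle e\rangle_r=X_r^{\lfloor e/2^r\rfloor}\,X_{r-1}^{e_{r-1}}\cdots X_1^{e_1}X_0^{e_0}.
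\]
Thus $\langle e\rangle_0=a^e$. Since $\lfloor e/2^r\rfloor=2\lfloor e/2^{r+1}\rfloor+e_r$, replacing $X_rX_r$ by $X_{r+1}$ from left to right turns $\langle e\rangle_r$ into $\langle e\rangle_{r+1}$. For $e<2^r$, the word $\langle e\rangle_r$ lists the positions of the ones of $e$ in decreasing order.

\begin{example}
Three such replacements turn $a^{45}$ into $X_1^{22}X_0$, then $X_2^{11}X_0$, and then $\langle45\rangle_3=X_3^5X_2X_0$.
\end{example}

\section{Main result}

\begin{theorem}[\cite{HJL}]\label{thm}
$\alpha_{\mathsf{RePair}}(2,n)\in\Omega(\log n/\log\log n)$.
\end{theorem}

\begin{proof}
Given $n$, let
\[
\ell=\lceil\log\log n\rceil,\qquad m=2^\ell,\qquad t=\lfloor(\log n)/\ell\rfloor-2 .
\]
Then $m\in\Theta(\log n)$, $t\in\Theta(\log n/\log\log n)$ and $m^{t+2}\le n$. We take $n$ so large that $m\ge4$ and $t\ge2$. Put $x=1+m+\dots+m^{t-1}$. For $1\le j<m$, the number $jx$ consists of $t$ digits $j$ in base $m$; in particular $jx<m^t$. Our input is
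\[
s=a^{x}\,b\,a^{2x}\,b\cdots a^{(m-1)x}\,b\,a^{y},
\]
where $y$ is chosen so that $|s|=n$. The part before $a^y$ has length at most $m^{t+1}\le n/2$, so $y\ge n/2\ge m^{t+2}/2$.

\medskip\noindent
{\em Claim 1.} $g(s)\in\mc O(m)$.

\medskip\noindent
Repeated doubling gives nonterminals $A_1$ for $a^x$ and $B$ for $a^y$ at cost $\mc O(\log n)=\mc O(m)$. Add the rules $A_j\to A_{j-1}A_1$ for $2\le j<m$ and $S\to A_1bA_2b\cdots A_{m-1}bB$. Their total size is less than $4m$.

\medskip\noindent
{\em Claim 2.} After $r\le t\ell$ rounds on input $s$, the rules of \RePair{} are $X_i\to X_{i-1}X_{i-1}$ for $1\le i\le r$, and
\[
S\to\langle x\rangle_r\,b\,\langle 2x\rangle_r\,b\cdots\langle(m-1)x\rangle_r\,b\,\langle y\rangle_r .
\]

\noindent
This holds for $r=0$. Suppose it holds for some $r<t\ell$. A symbol other than $X_r$ occurs at most $m$ times in the start rule and at most twice in the other rules. Hence every word containing such a symbol has frequency at most $m+2$. In contrast, $2^r\le m^t/2$ shows that $\langle y\rangle_r$ begins with at least $m^2$ copies of $X_r$, so $X_rX_r$ has frequency at least $m^2/2>m+2$. It is also more frequent than $X_r^c$ for $c\ge3$: a run $X_r^q$ contributes $\lfloor q/c\rfloor\le\lfloor q/2\rfloor$ occurrences, and the inequality is strict for the last run, where $q\ge4$. So $X_rX_r$ is more frequent than every other word of length at least two. Therefore \RePair{} picks it, and each $\langle e\rangle_r$ becomes $\langle e\rangle_{r+1}$.

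\medskip\noindent
{\em Claim 3.} $|\RePair(s)|\ge(t-1)m/2$.

\medskip\noindent
Let $v$ be the right-hand side of the start rule after $t\ell$ rounds. From then on, regard $X_1,\ldots,X_{t\ell}$ as terminals and ignore their rules. Later rounds only introduce abbreviations, so $S$ continues to derive $v$. Hence $|\RePair(s)|\ge g(v)$.

Take $X_0,X_\ell,\ldots,X_{(t-1)\ell}$ as markers, and let $j<m$ be odd. In binary, $jx$ consists of $t$ copies of the $\ell$ bits $j_{\ell-1}\cdots j_1j_0$, with $j_0=1$. Thus the factor $\langle jx\rangle_{t\ell}$ of $v$ contains every marker, and for $0\le i\le t-2$ it contains the segment
\[
X_{(i+1)\ell}\;X_{i\ell+\ell-1}^{j_{\ell-1}}\cdots X_{i\ell+1}^{j_1}\;X_{i\ell}.
\]
The last letter of this segment determines $i$, and its inner letters then determine $j$. With $t-1$ choices for $i$ and $m/2$ for $j$, Lemma~\ref{lem:segments} gives $g(v)\ge(t-1)m/2$.

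\medskip\noindent
By Claims 1 and 3, the binary word $s$ of length $n$ satisfies
\[
|\RePair(s)|/g(s)\in\Omega(t)=\Omega(\log n/\log\log n).\qedhere
\]
\end{proof}

\begin{example}
To illustrate Claim 3, take $m=8$ and $t=3$, so that $x=73$ and the markers are $X_6,X_3,X_0$. For $j=1,3,5,7$ we get
\[
\begin{array}{rcl}
x=001\,001\,001_2 &\mapsto& \underline{X_6}\,\underline{X_3}\,\underline{X_0},\\[3pt]
3x=011\,011\,011_2 &\mapsto& X_7\,\underline{X_6}\,X_4\,\underline{X_3}\,X_1\,\underline{X_0},\\[3pt]
5x=101\,101\,101_2 &\mapsto& X_8\,\underline{X_6}\,X_5\,\underline{X_3}\,X_2\,\underline{X_0},\\[3pt]
7x=111\,111\,111_2 &\mapsto& X_8X_7\,\underline{X_6}\,X_5X_4\,\underline{X_3}\,X_2X_1\,\underline{X_0}.
\end{array}
\]
Consecutive markers delimit eight segments, all different.
\end{example}

In each of the first $t\ell$ rounds the chosen string is the unique most frequent digram, and Claim~3 does not depend on the later choices. Theorem~\ref{thm} therefore holds for every way of breaking ties, and also for the version of \RePair{} that always replaces a most frequent digram.

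\end{document}
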